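\documentclass[letterpaper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Yb}{\mathbb{Y}}
\newcommand{\la}{\lambda}
\newcommand{\Tc}{\mathcal{T}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{An Obstruction to Mapping ASEP Back in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_t$ be the distribution at time $t$ of the asymmetric simple exclusion
process (ASEP) with right jump rate $1$, left jump rate $q$, and the step initial
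configuration. For $q=0$, Petrov and Saenz constructed a Markov process which in
time $\tau$ turns $\mu_t$ into $\mu_{e^{-\tau}t}$, simultaneously for all $t$.
They asked whether ASEP with $q>0$ can also be mapped back in time.

We show that in general the answer is negative. For every $q>1/5$, no nontrivial
Markov process moves the measures $\mu_t$ backward, whatever jumps and whatever
change of time are allowed. This includes the symmetric and the weakly asymmetric
exclusion processes. The proof has two parts. First, for every $q\ge0$, a Markov
map which moves the measures $\mu_t$ backward must act on time by a dilation
$t\mapsto st$. Second, nonnegativity of transition probabilities excludes an
explicit interval of values of $s$ adjacent to $1$. Existence of a backward
process for $0<q\le 1/5$ is not decided here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

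The problem and the results are stated in
\S\S\ref{sub:asep}--\ref{sub:maps}. Earlier work is discussed in
\S\ref{sub:earlier}.

\subsection{The exclusion process and backward dynamics}\label{sub:asep}

Fix $q\ge0$. In the \emph{asymmetric simple exclusion process} (ASEP)
\cite{Spitzer}, \cite{Liggett}, each site of $\Z$ holds at most one particle.
A particle jumps by one to the right at rate $1$ and by one to the left at rate
$q$, and jumps to occupied sites are suppressed. The case $q=0$ is the totally
asymmetric process (TASEP), and the case $q=1$ is the symmetric one.

We start from the \emph{step configuration} $x_i=-i$, $i=1,2,\ldots$.
At any time the displacements $\la_i=x_i+i$ form a Young diagram, so the
distribution of the process at time $t$ is a probability measure $\mu_t$ on the
set $\Yb$ of all Young diagrams.

Running the process for an additional time $\sigma$ maps $\mu_t$ to
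$\mu_{t+\sigma}$, and this operation requires no knowledge of $t$. The usual time
reversal of a Markov chain goes in the opposite direction, but its transition
probabilities do depend on $t$. It is therefore remarkable that for TASEP this
dependence can be avoided.

\begin{theorem}[Petrov--Saenz \cite{PS1}]\label{thm:PS}
Let $q=0$. Consider the Markov process in which, for every $i$, the particle $x_i$
jumps to each of the empty sites between $x_{i+1}$ and $x_i$ at rate $i$. Its
transition matrices $K_\tau$ satisfy
\[
\mu_tK_\tau=\mu_{e^{-\tau}t}\qquad\text{for all }t,\tau\ge0.
\]
\end{theorem}

Here and below measures are row vectors. The process of Theorem \ref{thm:PS} is
called the backward Hammersley-type process. The following is among the open
questions raised in \cite{PS1}.

\begin{question}\label{q:PS}
Is there a Markov process which maps ASEP with the step initial configuration back
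in time?
\end{question}

A negative answer has to rule out processes which look nothing like the one in
Theorem~\ref{thm:PS}, so we adopt a broad definition.

\begin{definition}\label{def:backward}
A stochastic matrix $K$ on $\Yb$ is a \emph{backward map} if there are a set
$\Tc\subseteq(0,\infty)$ accumulating at $0$ and a function
$\varphi\colon\Tc\to[0,\infty)$ such that
\begin{equation}\label{eq:backward}
\mu_tK=\mu_{\varphi(t)}\quad\text{and}\quad\varphi(t)\le t
\qquad\text{for all }t\in\Tc.
\end{equation}
We call $\varphi$ the \emph{time change}.
\end{definition}

The main example is $\Tc=(0,\infty)$. The matrix $K$ may move any number of
particles over any distances and in both directions, and it may depend on $q$ in
an arbitrary way. No regularity of $\varphi$ is assumed. Nothing is gained by
allowing configurations outside $\Yb$: for $t>0$ the measure $\mu_t$ charges every
point of $\Yb$, so a Markov kernel on $\{0,1\}^{\Z}$ satisfying
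\eqref{eq:backward} preserves $\Yb$.

\subsection{Nonexistence of a backward process}\label{sub:main}

Our main result answers Question \ref{q:PS} in the negative.

\begin{theorem}\label{thm:main}
Let $q>1/5$. Let $\{K_\tau\}_{\tau\ge0}$ be backward maps with time changes
$\varphi_\tau$. Assume that $K_0$ is the identity matrix and that the entries of
$K_\tau$ are continuous in $\tau$. Then
\[
\varphi_\tau(t)=t
\]
for all $\tau\ge0$ and all $t$ at which $\varphi_\tau$ is defined.
\end{theorem}

The transition matrices of a continuous time Markov chain with right-continuous
trajectories have continuous entries, so the theorem applies to all such chains.
The semigroup property is not required. Thus the theorem also covers
time-inhomogeneous evolutions and evolutions driven by auxiliary randomness, as
long as their transition probabilities are continuous in $\tau$ and do not
involve $t$.

\begin{remark}
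The range $q>1/5$ contains the symmetric exclusion process. It also contains the
weakly asymmetric regime $q\to1$, in which ASEP approximates the
Kardar--Parisi--Zhang equation \cite{BG}, \cite{ACQ}.
\end{remark}

\begin{remark}\label{rmk:open}
We do not know whether a backward process exists for $0<q\le1/5$. In that range
we prove only that its time change would have to be the same as in Theorem
\ref{thm:PS}, up to the choice of the unit of $\tau$; see Theorem
\ref{thm:rigid} and Corollary \ref{cor:semigroup}.
\end{remark}

\subsection{Individual backward maps}\label{sub:maps}

Theorem \ref{thm:main} follows from two statements about a single matrix $K$.
The first holds for all values of $q$.

\begin{theorem}[Rigidity of the time change]\label{thm:rigid}
Let $q\ge0$, and let $K$ be a backward map with time change $\varphi$. Then there
is $s\in[0,1]$ such that $\varphi(t)=st$ for all $t\in\Tc$.
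\end{theorem}

Together with Theorem \ref{thm:PS}, this describes all time changes of backward
maps for TASEP: they are exactly the dilations $t\mapsto st$ with $0\le s\le1$.
(The value $s=0$ corresponds to sending every configuration to the step one.)
For $q>1/5$ the set of possible dilations has a gap.

\begin{theorem}[The gap]\label{thm:gap}
In the setting of Theorem \ref{thm:rigid} one has $s=K\big((1),(1)\big)$, where
$(1)$ is the diagram with one box. Moreover,
\begin{equation}\label{eq:sstar}
\text{either}\quad s=1\qquad\text{or}\quad
s\le s_*(q):=\frac{8+3q+q^2}{7+8q+q^2}.
\end{equation}
The inequality $s_*(q)<1$ holds precisely when $q>1/5$.
\end{theorem}

For example, $s_*(1)=3/4$. Dilations in the gap cannot be realized even
approximately; see Corollary \ref{cor:approx}.

The two theorems come from opposite ends of the state space. Theorem
\ref{thm:rigid} is proved by looking at very large diagrams at fixed times.
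Theorem \ref{thm:gap} is proved by looking at diagrams with at most three boxes at
small times. The first step is needed for the second: with unknown Taylor
coefficients of $\varphi$ at one's disposal, the negative quantity found in
\S\ref{sec:gap} could be compensated.

\subsection{Earlier work}\label{sub:earlier}

The construction in \cite{PS1} rests on the symmetry of TASEP with
particle-dependent speeds under permutations of the speeds. Petrov \cite{Petrov}
used the same symmetry to obtain backward dynamics for the $q$-Hahn TASEP and its
degenerations. Petrov and Saenz \cite{PS2} later derived intertwining relations
for such systems from the Yang--Baxter equation. The particle systems for which
backward dynamics are built in these papers have one-sided jumps. In particular,
the $q$-TASEP treated there is a different model from ASEP.

A simpler backward dynamics is thinning, which dilates the parameter of a Poisson
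distribution. Its analogue for the poissonized Plancherel measures on Young
diagrams is a part of the Young bouquet of Borodin and Olshanski \cite{BO}.

In statistical terms, the existence of $K$ with $\mu_tK=\mu_{st}$ for all $t$
means that the experiment $\{\mu_t\}$ is at least as informative about $t$ as the
experiment $\{\mu_{st}\}$, in the sense of Blackwell \cite{Blackwell}. So Theorem
\ref{thm:gap} says that for $q>1/5$ a snapshot of ASEP does not dominate a
slightly earlier snapshot in this order.

Our proofs do not use the integrability of ASEP. They rely on the corner growth
description of the process, which goes back to Rost \cite{Rost}, and on the
commutation relation of Stanley \cite{Stanley} for the Young graph.

\subsection{Outline of the paper}

In \S\ref{sec:prelim} we view ASEP as a Markov chain on the Young graph and
estimate $\mu_t$ from both sides. Theorem \ref{thm:rigid} is proved in
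\S\ref{sec:rigid} and Theorem \ref{thm:gap} in \S\ref{sec:gap}. In
\S\ref{sec:proof} we deduce Theorem \ref{thm:main} and two corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Young graph}

Let $|\la|$ be the number of boxes of $\la\in\Yb$, and let $\Yb_n$ be the set of
diagrams with $n$ boxes. In the \emph{Young graph} two diagrams are adjacent if
they differ by one box. Let $\dim\la$ be the number of paths from the empty
diagram $\varnothing$ to $\la$ in which every step adds a box.

Let $\rho(\la)$ be the number of boxes which can be removed from $\la$. Exactly
$\rho(\la)+1$ boxes can be added to $\la$. Since $\rho(\la)$ is the number of
distinct nonzero row lengths, we have $1+2+\ldots+\rho(\la)\le|\la|$, and hence
\begin{equation}\label{eq:rho}
\rho(\la)\le\sqrt{2|\la|}.
\end{equation}

The following count is classical \cite{Stanley}. We recall its short proof.

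\begin{lemma}\label{lem:walks}
Let $\la\in\Yb_n$ and $j\ge0$. The number of walks of length $n+2j$ in the Young
graph from $\varnothing$ to $\la$ equals
\[
\frac{(n+2j)!}{n!\,2^j j!}\,\dim\la .
\]
\end{lemma}

\begin{proof}
On formal linear combinations of diagrams, let $U$ add a box and $D$ remove a box
in all possible ways. Then $DU=UD+1$ and $D\varnothing=0$, so
$DU^n\varnothing=nU^{n-1}\varnothing$. Therefore
$(U+D)^k\varnothing=\sum_n b_{k,n}U^n\varnothing$, where
$b_{0,n}=\mathbf 1_{n=0}$ and
\[
b_{k+1,n}=b_{k,n-1}+(n+1)\,b_{k,n+1}.
\]
The solution of this recurrence is $b_{n+2j,n}=(n+2j)!/(n!\,2^jj!)$, all other
coefficients being zero. It remains to note that
$U^n\varnothing=\sum_{\la\in\Yb_n}(\dim\la)\,\la$.
\end{proof}

Put
\begin{equation}\label{eq:an}
a_n:=\frac1{n!}\sum_{\la\in\Yb_n}\dim\la>0 .
\end{equation}
These numbers decay faster than any geometric progression.

\begin{lemma}\label{lem:an}
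For $m\ge0$ we have $a_{m+1}\le 2a_m/\sqrt{m+1}$. Consequently,
\begin{equation}\label{eq:an_decay}
a_{n+j}\le a_n\Big(\frac2{\sqrt n}\Big)^{j},\qquad n\ge1,\quad j\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rho},
\[
(m+1)!\,a_{m+1}=\sum_{\la\in\Yb_m}(\rho(\la)+1)\dim\la
\le\big(1+\sqrt{2m}\big)\,m!\,a_m .
\]
The Cauchy--Schwarz inequality gives $1+\sqrt{2m}\le\sqrt{3(m+1)}$.
\end{proof}

\subsection{ASEP as a Markov chain on Young diagrams}

In the coordinates $\la_i=x_i+i$, ASEP starts from $\varnothing$. Each addable box
is added at rate $1$, and each removable box is removed at rate $q$. The total
jump rate from $\la$ is
\begin{equation}\label{eq:R}
R(\la)=1+(1+q)\rho(\la)\le1+(1+q)\sqrt{2|\la|}.
\end{equation}
The chain does not explode, since after $k$ jumps its total rate is
$O(\sqrt{k+1})$. Summing over trajectories, we get
\begin{equation}\label{eq:paths}
\mu_t(\la)=\sum_{k\ge0}\ \sum_{\gamma}q^{\,j(\gamma)}
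\int_{\substack{\sigma_0,\ldots,\sigma_k\ge0\\ \sigma_0+\ldots+\sigma_k=t}}
\exp\Big(-\sum_{i=0}^k\sigma_iR(\gamma_i)\Big)\,d\sigma_1\ldots d\sigma_k .
\end{equation}
The inner sum is over walks
$\gamma=(\gamma_0=\varnothing,\gamma_1,\ldots,\gamma_k=\la)$ in the Young graph,
and $j(\gamma)$ is the number of steps which remove a box. The domain of
integration has volume $t^k/k!$.

\begin{proposition}\label{prop:bounds}
For all $t\ge0$ and $\la\in\Yb_n$,
\begin{equation}\label{eq:bounds}
e^{-t\left(1+(1+q)\sqrt{2n}\right)}\,\frac{t^n\dim\la}{n!}
\le\mu_t(\la)\le
e^{qt^2/2}\,\frac{t^n\dim\la}{n!}.
\end{equation}
\end{proposition}

\begin{proof}
For the lower bound, keep in \eqref{eq:paths} only the $\dim\la$ walks of length
$n$. They visit only diagrams with at most $n$ boxes, and \eqref{eq:R} applies.

For the upper bound, replace the exponential in \eqref{eq:paths} by $1$. A walk of
length $n+2j$ ending at $\la$ has exactly $j$ removals. By Lemma \ref{lem:walks},
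\[
\mu_t(\la)\le\sum_{j\ge0}q^j\,\frac{t^{n+2j}}{(n+2j)!}\cdot
\frac{(n+2j)!}{n!\,2^jj!}\dim\la
=e^{qt^2/2}\,\frac{t^n\dim\la}{n!}.\qedhere
\]
\end{proof}

\section{Rigidity of the time change}\label{sec:rigid}

In this section we prove Theorem \ref{thm:rigid}. We fix $q\ge0$ and a backward
map $K$ with time change $\varphi\colon\Tc\to[0,\infty)$.

\subsection{Strategy of the proof}

By Proposition \ref{prop:bounds}, for fixed $u>0$ the mass $\mu_u(\Yb_n)$ equals
$a_nu^n$ up to a factor $e^{O(\sqrt n)}$. So $\varphi(t)$ can be read off from the
mass which $\mu_tK$ gives to the level $\Yb_n$ as $n\to\infty$.

We locate where this mass comes from. None of it comes from levels below $n$
(Lemma \ref{lem:triangular}), and levels above $(1+\varepsilon)n$ are too light to
supply it (Lemma \ref{lem:tail}). On the remaining levels, replacing $t_1$ by
$t_2$ multiplies the weight of every diagram by roughly the same factor
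$(t_2/t_1)^n$. Hence $\varphi(t_2)/\varphi(t_1)=t_2/t_1$.

\subsection{Auxiliary estimates}

\begin{lemma}\label{lem:triangular}
If $|\nu|>|\la|$, then $K(\la,\nu)=0$.
\end{lemma}

\begin{proof}
For $t\in\Tc$, by \eqref{eq:backward} and \eqref{eq:bounds},
\[
\mu_t(\la)K(\la,\nu)\le\mu_{\varphi(t)}(\nu)\le
e^{qt^2/2}\,\frac{t^{|\nu|}\dim\nu}{|\nu|!}.
\]
The lower bound in \eqref{eq:bounds} now gives $K(\la,\nu)=O(t^{|\nu|-|\la|})$ as
$t\to0$ along $\Tc$.
\end{proof}

\begin{lemma}\label{lem:tail}
Fix $t>0$, $u>0$, and $\varepsilon>0$. For all large enough $n$,
\[
\sum_{m>(1+\varepsilon)n}\mu_t(\Yb_m)\le\frac12\,\mu_u(\Yb_n).
\]
\end{lemma}

\begin{proof}
Let $n$ be so large that $2t/\sqrt n\le1/2$. By \eqref{eq:bounds} and
\eqref{eq:an_decay}, the left-hand side is at most
\[
e^{qt^2/2}\,a_nt^n\sum_{j>\varepsilon n}\Big(\frac{2t}{\sqrt n}\Big)^j
\le2e^{qt^2/2}\,a_nt^n\Big(\frac{2t}{\sqrt n}\Big)^{\varepsilon n}.
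\]
On the other hand, $\mu_u(\Yb_n)\ge e^{-O(\sqrt n)}a_nu^n$. The ratio of these two
bounds is $e^{O(n)}n^{-\varepsilon n/2}$, which tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

Take any $t_1,t_2\in\Tc$, and put $u_i=\varphi(t_i)$. It suffices to show that
\begin{equation}\label{eq:goal}
\frac{u_2}{t_2}\le\frac{u_1}{t_1}.
\end{equation}
Indeed, exchanging $t_1$ and $t_2$ then shows that $\varphi(t)/t$ is constant, and
this constant lies in $[0,1]$ by \eqref{eq:backward}. We may assume that $u_2>0$.

Fix $\varepsilon\in(0,1)$, and put $\theta=\max(1,t_2/t_1)$. Below, the constants
in $O(\cdot)$ depend only on $q$, $t_1$, and $t_2$. If
$n\le|\la|\le(1+\varepsilon)n$, then by \eqref{eq:bounds},
\begin{equation}\label{eq:harnack}
\mu_{t_2}(\la)\le e^{O(\sqrt n)}\Big(\frac{t_2}{t_1}\Big)^{|\la|}\mu_{t_1}(\la)
\le e^{O(\sqrt n)}\,\theta^{\varepsilon n}\Big(\frac{t_2}{t_1}\Big)^{n}
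\mu_{t_1}(\la).
\end{equation}

Write $K(\la,\Yb_n)=\sum_{\nu\in\Yb_n}K(\la,\nu)\le1$. By \eqref{eq:backward} and
Lemma \ref{lem:triangular},
\begin{equation}\label{eq:level}
\mu_{u_i}(\Yb_n)=\sum_{\la\colon|\la|\ge n}\mu_{t_i}(\la)K(\la,\Yb_n),
\qquad i=1,2.
\end{equation}
For $i=2$ and large $n$, the terms with $|\la|>(1+\varepsilon)n$ make up at most
half of this sum, by Lemma \ref{lem:tail}. Apply \eqref{eq:harnack} to the other
terms, and then use \eqref{eq:level} with $i=1$:
\begin{align*}
\frac12\,\mu_{u_2}(\Yb_n)
&\le\sum_{n\le|\la|\le(1+\varepsilon)n}\mu_{t_2}(\la)K(\la,\Yb_n)\\
&\le e^{O(\sqrt n)}\,\theta^{\varepsilon n}\Big(\frac{t_2}{t_1}\Big)^{n}
\mu_{u_1}(\Yb_n).
\end{align*}
Estimating both sides by \eqref{eq:bounds} once more, we obtain
\[
a_nu_2^n\le e^{O(\sqrt n)}\,\theta^{\varepsilon n}
\Big(\frac{t_2}{t_1}\Big)^{n}a_nu_1^n .
\]
Cancel $a_n$, take $n$-th roots, and let $n\to\infty$. This gives
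$u_2\le\theta^{\varepsilon}(t_2/t_1)\,u_1$. Letting $\varepsilon\to0$ yields
\eqref{eq:goal}.\qed

\section{Diagrams with at most three boxes}\label{sec:gap}

In this section we prove Theorem \ref{thm:gap}.

\subsection{Small time expansions}

\begin{lemma}\label{lem:taylor}
As $t\to0$,
\begin{align*}
\mu_t(\varnothing)&=1+O(t),\\
\mu_t\big((1)\big)&=t-(3+q)\frac{t^2}{2}+(7+8q+q^2)\frac{t^3}{6}+O(t^4),\\
\mu_t\big((2)\big)=\mu_t\big((1,1)\big)&=\frac{t^2}{2}-(5+2q)\frac{t^3}{6}+O(t^4),\\
\mu_t(\la)&=\dim\la\cdot\frac{t^3}{6}+O(t^4),\qquad\la\in\Yb_3,
\end{align*}
and $\sum_{m\ge4}\mu_t(\Yb_m)=O(t^4)$.
\end{lemma}

\begin{proof}
The first statement and the last two follow from Proposition \ref{prop:bounds} and
Lemma~\ref{lem:an}.

The jump rates are invariant under transposition of diagrams, so
$\mu_t((2))=\mu_t((1,1))$. Denote this function by $p_2(t)$, and put
$p_0(t)=\mu_t(\varnothing)$ and $p_1(t)=\mu_t((1))$. Each Kolmogorov forward
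equation has finitely many terms, so all the functions $t\mapsto\mu_t(\la)$ are
infinitely differentiable on $[0,\infty)$. The first three equations are
\begin{align*}
p_0'&=-p_0+qp_1,\\
p_1'&=p_0-(2+q)p_1+2qp_2,\\
p_2'&=p_1-(2+q)p_2+q\mu_t\big((3)\big)+q\mu_t\big((2,1)\big).
\end{align*}
The last two terms in the third equation are $O(t^3)$. Starting from $p_0(0)=1$
and $p_1(0)=p_2(0)=0$, we compute the derivatives at $t=0$ one order at a time:
\begin{gather*}
p_0'=-1,\qquad p_1'=1,\qquad p_2'=0;\\
p_0''=1+q,\qquad p_1''=-(3+q),\qquad p_2''=1;\\
p_1'''=(1+q)+(2+q)(3+q)+2q=7+8q+q^2,\\
p_2'''=-(3+q)-(2+q)=-(5+2q).
\end{gather*}
Taylor's formula completes the proof.
\end{proof}

\subsection{A forced combination of transition probabilities}

Only one column of the matrix $K$ will matter, so we state the next result for an
arbitrary bounded function on $\Yb$.

\begin{proposition}\label{prop:forced}
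Let $f\colon\Yb\to\mathbb R$ be bounded, and let $s\in[0,1]$. Assume that
\begin{equation}\label{eq:f}
\sum_{\la\in\Yb}\mu_t(\la)f(\la)=\mu_{st}\big((1)\big)
\end{equation}
for all $t$ in a subset of $(0,\infty)$ accumulating at $0$. Then $f((1))=s$, and
\begin{equation}\label{eq:forced}
f\big((3)\big)+2f\big((2,1)\big)+f\big((1,1,1)\big)
=s(1-s)\Big(8+3q+q^2-s\,(7+8q+q^2)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Letting $t\to0$ in \eqref{eq:f} gives $f(\varnothing)=0$. Put $f_1=f((1))$ and
$f_2=f((2))+f((1,1))$, and let $f_3=\sum_{\la\in\Yb_3}f(\la)\dim\la$ be the
left-hand side of \eqref{eq:forced}.

By Lemma \ref{lem:taylor}, each side of \eqref{eq:f} is a cubic polynomial in $t$
up to an error $O(t^4)$. The two sides agree along a sequence tending to $0$, so
these polynomials coincide. Comparing the coefficients of $t$, $t^2/2$, and
$t^3/6$, we get
\begin{align*}
f_1&=s,\\
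-(3+q)f_1+f_2&=-(3+q)s^2,\\
(7+8q+q^2)f_1-(5+2q)f_2+f_3&=(7+8q+q^2)s^3 .
\end{align*}
Hence $f_2=(3+q)s(1-s)$, and
\[
f_3=s(1-s)\Big((5+2q)(3+q)-(1+s)(7+8q+q^2)\Big).
\]
Since $(5+2q)(3+q)-(7+8q+q^2)=8+3q+q^2$, this is \eqref{eq:forced}.
\end{proof}

Note that $f$ is not assumed to be invariant under transposition. The values
$f((2))$ and $f((1,1))$ enter only through their sum because the two diagrams have
equal probabilities at all times. This is why the system above leaves no freedom
in $f_3$.

\subsection{Proof of Theorem \ref{thm:gap}}

By Theorem \ref{thm:rigid}, the function $f(\la)=K(\la,(1))$ satisfies
\eqref{eq:f} for $t\in\Tc$. Proposition \ref{prop:forced} gives $s=K((1),(1))$.

Since $f\ge0$, the right-hand side of \eqref{eq:forced} is nonnegative. For
$0<s<1$ this means that $s\le s_*(q)$, and for $s=0$ the same inequality is
obvious. Finally,
\[
1-s_*(q)=\frac{5q-1}{7+8q+q^2},
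\]
which is positive precisely when $q>1/5$.\qed

\begin{remark}
Suppose that $\mu_tK_\tau=\mu_{e^{-\tau}t}$ for a Markov chain with jump rates
$\mathsf Q(\la,\nu)$. Put $s=e^{-\tau}$ in \eqref{eq:forced} and differentiate at
$\tau=0$. This gives
\[
\mathsf Q\big((3),(1)\big)+2\,\mathsf Q\big((2,1),(1)\big)
+\mathsf Q\big((1,1,1),(1)\big)=1-5q .
\]
So for $q>1/5$ one of these three rates would have to be negative.
\end{remark}

\begin{remark}
For $q=0$, identity \eqref{eq:forced} can be checked against Theorem
\ref{thm:PS}. With $s=e^{-\tau}$, the backward Hammersley-type process passes from
$(3)$, $(2,1)$, and $(1,1,1)$ to $(1)$ with probabilities $s(1-s)$, $2s(1-s)^2$,
and $3s(1-s)^2$, respectively. The left-hand side of \eqref{eq:forced} is then
$s(1-s)(8-7s)$, as required.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
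By Theorems \ref{thm:rigid} and \ref{thm:gap}, we have $\varphi_\tau(t)=s_\tau t$,
where
\[
s_\tau=K_\tau\big((1),(1)\big)\in[0,s_*(q)]\cup\{1\},\qquad s_*(q)<1 .
\]
The function $\tau\mapsto s_\tau$ is continuous on $[0,\infty)$, and $s_0=1$.
Therefore $s_\tau=1$ for all $\tau$.
\end{proof}

\subsection{Two corollaries}

For semigroups no continuity assumption is needed, and we also get information
for small $q$.

\begin{corollary}\label{cor:semigroup}
Let $q\ge0$. Let $\{K_\tau\}_{\tau>0}$ be backward maps with $\Tc=(0,\infty)$ such
that $K_{\sigma+\tau}=K_\sigma K_\tau$. Then there is $c\in[0,\infty]$ such that
\[
\mu_tK_\tau=\mu_{e^{-c\tau}t}\qquad\text{for all }t,\tau>0 .
\]
If $q>1/5$, then $c=0$ or $c=\infty$. That is, either all the measures $\mu_t$ are
preserved, or every configuration is sent to the step configuration at once.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:rigid} and \ref{thm:gap}, $\mu_tK_\tau=\mu_{s_\tau t}$ with
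$s_\tau=K_\tau((1),(1))\in[0,1]$. The map $K_{\sigma+\tau}$ also admits the time
change $t\mapsto s_\sigma s_\tau t$, so Theorem \ref{thm:gap} gives
$s_{\sigma+\tau}=s_\sigma s_\tau$. Thus $-\log s_\tau$ is an additive function from
$(0,\infty)$ to $[0,\infty]$. It is monotone, and hence equals $c\tau$ for some
$c\in[0,\infty]$. If $q>1/5$ and $0<c<\infty$, then $s_*(q)<s_\tau<1$ for small
$\tau$, which contradicts \eqref{eq:sstar}.
\end{proof}

The gap also survives the passage from exact to approximate maps.

\begin{corollary}\label{cor:approx}
Let $q>1/5$, $s_*(q)<s<1$, and $T>0$. There is $\delta=\delta(q,s,T)>0$ such that
every stochastic matrix $K$ on $\Yb$ satisfies
\[
\sup_{0<t\le T}\Big|(\mu_tK)\big((1)\big)-\mu_{st}\big((1)\big)\Big|\ge\delta .
\]
The same lower bound then holds for the supremum of the total variation distances
between $\mu_tK$ and $\mu_{st}$.
\end{corollary}

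\begin{proof}
Otherwise there are stochastic matrices $K_1,K_2,\ldots$ for which the supremum
tends to zero. Passing to a subsequence, we may assume that the functions
$\la\mapsto K_m(\la,(1))$ converge pointwise to some $f\colon\Yb\to[0,1]$. By
dominated convergence, $f$ satisfies \eqref{eq:f} for all $t\in(0,T]$. The
left-hand side of \eqref{eq:forced} is then nonnegative, while the right-hand side
is negative, a contradiction.
\end{proof}

\end{document}
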